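\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Affine processes on the cone of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines all infinitely divisible affine Feller processes on the cone of finite measures over a compact metric space. We assume no differentiability, no moments and no information about the generator. We prove that the Laplace exponent always solves a generalized Riccati equation. Its linear part is an arbitrary positive semigroup, and its nonlinear part is a L\'evy--Khintchine functional driven by an additive functional. We find admissibility conditions which are necessary and sufficient for the existence of the process. For the cone of measures, this gives the infinite dimensional counterpart of the characterization and regularity theorems for affine processes. In particular, it describes all measure-valued branching processes with the Feller property.
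\end{abstract}

\maketitle

\section{Introduction}

The finite dimensional theory of affine processes rests on two theorems. Duffie, Filipovi\'c and Schachermayer \cite{DFS} proved that regular affine processes on the canonical state space correspond one-to-one to admissible parameters; see \cite{KW,RS} for earlier results on the orthant. Keller-Ressel, Schachermayer and Teichmann \cite{KST} proved that regularity, that is, differentiability of the exponent in time, holds automatically; see \cite{CT} for general state spaces.

In infinite dimension, Schmidt, Tappe and Yu \cite{STY} derived the Riccati equations for affine diffusions on the canonical state space of a Hilbert space, and gave sufficient conditions for existence. They assume regularity and a bounded drift, and they leave jumps open. Affine processes on cones of operators are constructed in \cite{CKK,CCK}. Measure-valued affine diffusions are characterized in \cite{CDGS} when the generator has a sufficiently large domain.

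On the cone of measures, affine processes are known as branching processes with immigration, and the problem of describing all of them goes back to Watanabe \cite{Wa}. Large classes have been constructed; see \cite{Fi,Dy94,DGL} and the monograph \cite{Li}. The closest earlier results in the opposite direction are due to Dynkin, Kuznetsov and Skorokhod \cite{DKS} and to Leduc \cite{Le}. They identify branching processes as superprocesses on general spaces, under moment assumptions, which provide the underlying motion through the mean. To our knowledge, a necessary and sufficient description without such assumptions has been available only for finitely many types.

Here we give such a description for every compact metric type space. Theorem \ref{thm-riccati} derives the Riccati equation and the admissibility conditions from the affine property. Theorem \ref{thm-existence} constructs a process for every set of admissible parameters. Three features differ from finite dimension.
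\begin{itemize}
\item The linear part can be any positive strongly continuous semigroup.
\item The nonlinear part acts according to an additive functional, which may be singular in time. The exponent becomes differentiable after applying a resolvent (Corollary \ref{cor-regular}).
\item The matrix inequality between drift and jumps in \cite{DFS} becomes an inequality between two jump intensities, both of which may have infinite total mass.
\end{itemize}

The main idea is to linearize the exponent at the constant function $1$. This is the familiar exponential tilting, and it requires no moments. The remainder is controlled by a single nonnegative function, and positivity prevents the remainders of many short time steps from accumulating. A product formula of Chernoff type then produces the linear part. We use additive functionals as branching clocks following Dynkin \cite{Dy94}.

Let us state the limits of the result. We work with Feller processes, and the state space has no unrestricted component. In the presence of immigration we assume infinite divisibility, as is customary in \cite{Li}; without immigration it is automatic. Our statements concern laws. Pathwise uniqueness, as obtained in \cite{STY}, can fail already for the density of super-Brownian motion \cite{LS}.

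Section \ref{sec-affine} introduces the processes and derives the Riccati equation. Section \ref{sec-existence} contains the existence result, and Section \ref{sec-examples} gives examples. Auxiliary results on L\'evy--Khintchine functionals and on additive functionals are collected in Appendices \ref{app-LK} and \ref{app-AF}.

\section{Infinite dimensional affine processes}\label{sec-affine}

Let $E$ be a compact metric space and let $C=C(E)$ carry the supremum norm. We write $C_+$ for the nonnegative functions, $C_{++}$ for the strictly positive ones, and $C_\rho=\{f\in C:1/\rho\le f\le\rho\}$ for $\rho\ge1$. The state space is the cone $M$ of finite Borel measures on $E$. It is locally compact in the weak topology. We set $\mu(f)=\int f\,d\mu$ and $M^\circ=M\setminus\{0\}$. On $E$, measurable means universally measurable.

\subsection{Affine processes}

\begin{definition}\label{def-affine}
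A semigroup $(p_t)_{t\ge0}$ of sub-probability kernels on $M$ with $p_0(\mu,\cdot)=\delta_\mu$ is called \emph{affine} if there are maps $\phi_t:C_{++}\to\R_+$ and $\psi_t:C_{++}\to C_{++}$ such that:
\begin{enumerate}[(i)]
\item For all $t\ge0$, $\mu\in M$ and $f\in C_{++}$,
\begin{equation}\label{affine}
\int_M e^{-\nu(f)}p_t(\mu,d\nu)=\exp\big(-\phi_t(f)-\mu(\psi_t(f))\big).
\end{equation}
\item As $t\downarrow0$, we have $\phi_t(f)\to0$ and $\psi_t(f)\to f$ pointwise on $E$.
\item Each $p_t(\mu,\cdot)$ is a multiple of an infinitely divisible probability measure.
\end{enumerate}
\end{definition}

If $\phi=0$, then (i) is the branching property, and (iii) follows from (i).

The functions $\mu\mapsto e^{-\mu(f)}$ with $f\in C_{++}$ span a dense subspace of $C_0(M)$. Hence $(p_t)$ is a Feller semigroup, and in particular it is strongly continuous. Evaluating \eqref{affine} at $0$ and at Dirac measures shows that $t\mapsto\phi_t(f)$ and $t\mapsto\psi_t(f)\in C$ are continuous. The Chapman--Kolmogorov equation reads
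\begin{equation}\label{flow}
\psi_{t+s}=\psi_t\circ\psi_s,\qquad \phi_{t+s}=\phi_s+\phi_t\circ\psi_s .
\end{equation}

Let $\cB$ be the class of \emph{Bernstein functionals}
\[
B(f)=k+\ell(f)+\int_{M^\circ}(1-e^{-\nu(f)})L(d\nu),\qquad f\in C_{++},
\]
where $k\ge0$, $\ell\in M$ and $\int(1\wedge\nu(1))L(d\nu)<\infty$. By (iii) and Lemma \ref{lem-B}, we have $\phi_t+a\psi_t(\cdot)(x)\in\cB$ for all $a\ge0$. Taking $a=0$, and then dividing by $a\to\infty$, we obtain
\begin{equation}\label{bernstein}
\phi_t\in\cB\quad\text{and}\quad\psi_t(\cdot)(x)\in\cB\qquad\text{for all }t\ge0,\ x\in E.
\end{equation}

\subsection{The general Riccati equation}

Let $P=(P_t)$ be a positive strongly continuous semigroup on $C$, with generator $A$ and growth bound $\omega_0$. Put
\[
\lambda=1+\max(\omega_0,0),\qquad G=(\lambda-A)^{-1},\qquad h=G1\in C_{++}.
\]
Then $T_tg=e^{-\lambda t}P_t(hg)/h$ is a sub-Markov Feller semigroup. Let $\xi$ be the associated Hunt process. All functions are extended by zero to its cemetery.

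A \emph{clock} is an increasing continuous additive functional $K$ of $\xi$ such that $\sup_x\E_x[K_t]\to0$ as $t\downarrow0$. Given a clock and a bounded measurable function $g_t(x)$, we define
\begin{equation}\label{star}
(P\star g)_t(x)=h(x)\,\E_x\bigg[\int_0^te^{\lambda s}\,\frac{g_{t-s}(\xi_s)}{h(\xi_s)}\,dK_s\bigg].
\end{equation}
If $dK_s=ds$, this is the usual convolution $\int_0^tP_sg_{t-s}\,ds$. In general, the Markov property gives
\begin{equation}\label{markov}
(P\star g)_{a+t}=P_t(P\star g)_a+(P\star g_{a+\cdot})_t .
\end{equation}

For measurable $k,c:E\to\R_+$ and a kernel $n$ from $E$ to $M^\circ$, we set
\begin{equation}\label{def-R}
\begin{split}
R(x,f)={}&k(x)+c(x)\big(2f(x)-f(x)^2\big)\\
&+\int_{M^\circ}\big(1-e^{-\nu(f)}-\nu(f)e^{-\nu(1)}\big)n(x,d\nu),
\end{split}
\end{equation}
and $R(f)=R(\cdot,f)$. The linear terms are chosen so that the derivative of $R$ vanishes at $f=1$. We also need the kernel
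\[
m(x,dy)=\frac{h(y)}{h(x)}\int_{M^\circ}\nu(dy)\,e^{-\nu(1)}n(x,d\nu),
\]
which may have infinite mass.

\begin{definition}\label{def-adm}
The parameters $(P,K,k,c,n,F)$ are \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $P$ is a positive strongly continuous semigroup on $C$, $K$ is a clock, and $F\in\cB$.
\item[(A2)] The function $k(x)+c(x)+\int(1\wedge\nu(1)^2)\,n(x,d\nu)$ is bounded.
\item[(A3)] For all $x\in E$ and all Borel functions $\varphi\ge0$ on $\R_+\times E\times E$ with $\varphi(s,y,y)=0$,
\[
\E_x\bigg[\int_0^\infty\!\!\int_E\varphi(s,\xi_s,y)\,m(\xi_s,dy)\,dK_s\bigg]\le\E_x\bigg[\sum_{s>0}\varphi(s,\xi_{s-},\xi_s)\bigg].
\]
\item[(A4)] We have $(P\star R(f))_t\in C$ for all $t\ge0$ and $f\in C_{++}$.
\end{enumerate}
\end{definition}

Condition (A3) says that offspring can be placed away from the parent only as far as the jumps of the linear part allow. If $P$ is strong Feller, then (A4) follows from (A1) and (A2). Indeed, by \eqref{markov}, $(P\star R(f))_t$ is the uniform limit of $P_\delta(P\star R(f))_{t-\delta}$ as $\delta\downarrow0$.

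\begin{theorem}\label{thm-riccati}
For every affine semigroup there are admissible parameters such that, for all $t\ge0$ and $f\in C_{++}$,
\begin{align}
\psi_t(f)&=P_tf+\big(P\star R(\psi_\cdot(f))\big)_t,\label{ric1}\\
\phi_t(f)&=\int_0^tF(\psi_s(f))\,ds.\label{ric2}
\end{align}
The semigroup $P$, the functional $F$ and the additive functionals $\int_0^tR(\xi_s,f)\,dK_s$, $f\in C_{++}$, are uniquely determined.
\end{theorem}

We prove the theorem in several steps, for a fixed affine semigroup. Let $\cK$ be the cone of centered L\'evy--Khintchine functionals from Appendix \ref{app-LK}. Define
\[
D_t=D\psi_t(1),\qquad N_t(f)=\psi_t(f)-D_tf,\qquad q_t=N_t(1),
\]
where the derivative is taken with respect to $f$, at each point $x$. By \eqref{bernstein} and Lemma \ref{lem-K}, we have $N_t(\cdot)(x)\in\cK$ and $0\le q_t\le\psi_t(1)$. The same lemma gives, for $f,f'\in C_\rho$, the pointwise bounds
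\begin{equation}\label{N-bounds}
\begin{gathered}
|N_t(f)-N_t(f')|\le c_\rho\|f-f'\|\,q_t,\qquad |N_t(f)-q_t|\le c_\rho\|f-1\|^2q_t,\\
|DN_t(f)g|\le c_\rho\|f-1\|\,\|g\|\,q_t .
\end{gathered}
\end{equation}
The second derivatives of $\psi_t(\cdot)(x)$ are bounded on $C_\rho$, uniformly in $x$. Hence $\psi_t$ is Fr\'echet differentiable as a map into $C$, and $D_t$ is a positive operator on $C$ with $\|D_t\|\le\|\psi_t(1)\|$.

Put $\omega_f(t)=\sup_{s\le t}\|\psi_s(f)-f\|$. For small $t$ and $\eta$, \eqref{N-bounds} gives
\[
\|\psi_t(1+\eta g)-\psi_t(1)-\eta D_tg\|\le c\,\eta^2\|g\|^2 .
\]
Letting $t\downarrow0$ and then $\eta\downarrow0$, we find
\begin{equation}\label{D-cont}
\|D_tg-g\|\to0\quad\text{for all }g\in C,\qquad\text{and hence}\qquad\|q_t\|\to0 .
\end{equation}

For $t=j\eps$ with an integer $j\ge1$, we write
\[
P^\eps_t=D_\eps^{\,j},\qquad S^\eps_t(f)=\sum_{i<j}D_\eps^{\,i}N_\eps(f),\qquad u^\eps_t=S^\eps_t(1).
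\]
The following estimate is the key to the proof.

\begin{lemma}\label{lem-key}
There are $\tau>0$ and $c<\infty$ such that, for all $t=j\eps\le\tau$ and $g\in C$,
\begin{equation}\label{key}
\|P_t^\eps\|\le2,\qquad u_t^\eps\le4q_t,\qquad|D_tg-P^\eps_tg|\le c\,\omega_1(t)\|g\|\,u^\eps_t .
\end{equation}
\end{lemma}

\begin{proof}
Iterating $\psi_\eps=D_\eps+N_\eps$ yields
\begin{equation}\label{duhamel}
\psi_t(f)=P^\eps_tf+\sum_{i<j}D_\eps^{\,j-1-i}N_\eps(\psi_{i\eps}(f)).
\end{equation}
By \eqref{N-bounds}, we can choose $\tau$ such that $\psi_s(1)\in C_2$ and $N_\eps(\psi_s(1))\ge q_\eps/2$ for all $s\le\tau$ and all $\eps$. For $f=1$, all terms in \eqref{duhamel} are then nonnegative, and
\begin{equation}\label{pos}
P_t^\eps1+\tfrac12u^\eps_t\le\psi_t(1)\le2 .
\end{equation}
This proves the first bound. Differentiating \eqref{duhamel} at $f=1$ gives
\[
D_tg-P^\eps_tg=\sum_{i<j}D_\eps^{\,j-1-i}\,DN_\eps(\psi_{i\eps}(1))\,D_{i\eps}g .
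\]
The third bound now follows from \eqref{N-bounds} and $\|D_{i\eps}\|\le2$. Finally, \eqref{pos} and the third bound imply
\[
u^\eps_t\le2q_t+2(D_t1-P^\eps_t1)\le2q_t+2c\,\omega_1(\tau)\,u_t^\eps .
\]
We decrease $\tau$ so that $c\,\omega_1(\tau)\le1/4$.
\end{proof}

From now on, $\eps$ and $\delta$ are negative powers of $2$. A \emph{cocycle} for $P$ is a continuous map $u:\R_+\to C$ with $u_{t+s}=u_t+P_tu_s$ for all $s,t\ge0$.

\begin{proposition}\label{prop-limit}
For dyadic $t$, the limits $P_t=\lim_{\eps\to0}P_t^\eps$ and $S_t(f)=\lim_{\eps\to0}S^\eps_t(f)$ exist in norm. They extend to a positive strongly continuous semigroup $P$ and to cocycles $S(f)$, and $S_t(\cdot)(x)\in\cK$. Put $u=S(1)$. If $\delta\le\tau$ and $\psi_s(f)\in C_\rho$ for all $s\le\delta$, then
\begin{equation}\label{local}
|\psi_\delta(f)-P_\delta f-S_\delta(f)|\le c_\rho\,\omega_f(\delta)\,u_\delta .
\end{equation}
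\end{proposition}

\begin{proof}
Let $\eps<\delta$ and $t=l\delta\le\tau$. Note that $\sum_{i<l}P^\eps_{i\delta}u^\eps_\delta=u_t^\eps$. We telescope,
\[
P_t^\delta-P_t^\eps=\sum_{i<l}P^\eps_{i\delta}\,(D_\delta-P^\eps_\delta)\,P^\delta_{t-(i+1)\delta},
\]
and apply \eqref{key} to obtain
\[
|P^\delta_tg-P^\eps_tg|\le2c\,\omega_1(\delta)\|g\|\,u^\eps_t\le8c\,\omega_1(\delta)\|g\|\,q_t .
\]
Thus $P^\eps_t$ converges in operator norm for dyadic $t\le\tau$, and by taking products for all dyadic $t$. The limit is a locally bounded positive semigroup on the dyadic numbers. By \eqref{D-cont} and \eqref{key}, we have $P_tg\to g$ as $t\downarrow0$. Hence it extends to a strongly continuous semigroup.

Under the stated condition on $f$, \eqref{duhamel} and \eqref{N-bounds} give
\begin{equation}\label{local-eps}
|\psi_\delta(f)-P^\eps_\delta f-S^\eps_\delta(f)|\le c_\rho\,\omega_f(\delta)\,u^\eps_\delta .
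\end{equation}
Together with \eqref{key}, this shows $|S^\eps_\delta(f)-N_\delta(f)|\le\eta(\delta)u^\eps_\delta$, where $\eta(\delta)\to0$ and $\eta$ does not depend on $\eps$. Applying $P^\eps_{i\delta}$ and summing over $i<l$, we get
\[
\Big|S^\eps_t(f)-\sum_{i<l}P^\eps_{i\delta}N_\delta(f)\Big|\le4\eta(\delta)\,q_t .
\]
For fixed $\delta$, the sum converges as $\eps\to0$. Since $\delta$ can be arbitrarily small, $S^\eps_t(f)$ is a Cauchy sequence. The identity $S^\eps_{t+s}=S^\eps_t+P_t^\eps S^\eps_s$ gives convergence for all dyadic $t$, and it passes to the limit.

As $\cK$ is a closed convex cone, we have $S_t(\cdot)(x)\in\cK$. In particular, $|S_s(f)|\le c_fu_s\le4c_fq_s$ for dyadic $s\le\tau$. By \eqref{D-cont}, $S(f)$ therefore extends continuously to $\R_+$. Letting $\eps\to0$ in \eqref{local-eps} proves \eqref{local}.
\end{proof}

Let $K$ be the clock with $u=P\star1$, which is provided by Lemma \ref{lem-cocycle}.

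\begin{lemma}\label{lem-density}
There is a measurable family $R(x,\cdot)\in\cK$, $x\in E$, with $R(x,1)=1$, such that $S(f)=P\star R(f)$ for all $f\in C_{++}$.
\end{lemma}

\begin{proof}
Let $\mathcal F\subset C_{++}$ be countable and dense, with $1\in\mathcal F$. Since $|S(f)|\le c_fu$, Lemma \ref{lem-cocycle} provides bounded functions $R(f)$, $f\in\mathcal F$, with $S(f)=P\star R(f)$. We take $R(1)=1$.

The set $\cK_1=\{N\in\cK:N(1)=1\}$ embeds into $\R^{\mathcal F}$ as a compact convex set. Within the hyperplane $N(1)=1$, it is therefore described by countably many inequalities $\sum_ia_iN(f_i)\ge0$ with finite sums. Each of them holds on all of $\cK$, so the cocycle $\sum_ia_iS(f_i)$ is nonnegative. By Lemma \ref{lem-cocycle}, $\sum_ia_iR(f_i)\ge0$ holds $K$-almost everywhere.

Thus $R(x,\cdot)$ is the restriction of an element of $\cK_1$ for $K$-almost every $x$. On the exceptional set we put $R(x,\cdot)=1$. Elements of $\cK_1$ are equi-Lipschitz on each $C_\rho$, so the identity extends from $\mathcal F$ to $C_{++}$.
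\end{proof}

By Lemma \ref{lem-K}, $R(x,f)$ has the form \eqref{def-R} with a possibly nonlocal second term
\[
\int\big(2\pi(f)-\pi(f)^2\big)\,\gamma(x,d\pi).
\]
Here $\gamma$ is a bounded kernel from $E$ to the probability measures on $E$, and $k$ and $n$ satisfy the bound in (A2). The next step uses only the monotonicity of $\psi_\delta$.

\begin{proposition}\label{prop-adm}
For $K$-almost every $x$, the measure $\gamma(x,\cdot)$ is carried by $\{\delta_x\}$. Moreover, (A3) holds.
\end{proposition}

\begin{proof}
Let $g_0,g\in C_+$ have disjoint supports, and let $\alpha\ge0$ be continuous with compact support in $\R_+$. For constants $a\ge1$ and $\eta>0$, put
\[
\Xi(x)=\frac{R(x,a)-R(x,a+\eta hg)}{\eta\,h(x)} .
\]
This is a bounded function. We insert \eqref{local} into $\psi_\delta(a+\eta hg)\ge\psi_\delta(a)$ and divide by $\eta h$. As $\delta\to0$, uniformly in $y\in E$, this gives
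\[
\E_y\bigg[\int_0^\delta\Xi(\xi_s)\,dK_s\bigg]\le e^{\lambda\delta}\,\E_y[g(\xi_\delta)]+o(1)\,\E_y[K_\delta].
\]
Take $y=\xi_{i\delta}$, multiply by $\alpha(i\delta)g_0(\xi_{i\delta})$, sum over $i$ and apply $\E_x$. The error terms add up to $o(1)$. Since $K$ is continuous, it does not charge the jump times of $\xi$. By dominated convergence and Lemma \ref{lem-jumps}, we obtain
\begin{equation}\label{dom}
\E_x\bigg[\int_0^\infty\alpha(s)g_0(\xi_s)\,\Xi(\xi_s)\,dK_s\bigg]\le\E_x\bigg[\sum_{s>0}\alpha(s)g_0(\xi_{s-})g(\xi_s)\bigg]<\infty .
\end{equation}
As $\eta\downarrow0$, the function $\Xi(x)$ converges boundedly to
\[
\frac{2(a-1)}{h(x)}\int\pi(hg)\,\gamma(x,d\pi)+\frac1{h(x)}\int\nu(hg)\big(e^{-\nu(1)}-e^{-a\nu(1)}\big)n(x,d\nu).
\]
Both terms are nonnegative and increase with $a$, while the right-hand side of \eqref{dom} does not depend on $a$. Let $a\to\infty$.

The first term shows that $g_0(x)\int\pi(hg)\gamma(x,d\pi)=0$ for $K$-almost every $x$. A suitable countable family of pairs $(g_0,g)$ gives the first claim.

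The second term gives (A3) for $\varphi(s,y,z)=\alpha(s)g_0(y)g(z)$. Both sides of (A3) thus define Radon measures on $\R_+\times\{(y,z):y\ne z\}$. By partitions of unity, every nonnegative continuous function with compact support in this space is a uniform limit of sums of such products, with supports in a fixed compact set. This proves (A3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-riccati}]
Let $c(x)$ be the total mass of $\gamma(x,\cdot)$. After a change on a $K$-null set, $R$ has the form \eqref{def-R}. Conditions (A2) and (A3) have been verified, and (A4) holds because $P\star R(f)=S(f)$.

Fix $f$ and write $v_t=\psi_t(f)$. On a compact time interval, $v$ is uniformly continuous and stays in some $C_\rho$. For dyadic $t=l\delta$, \eqref{local} yields
\begin{align*}
v_t-P_tf&=\sum_{i<l}P_{i\delta}(\psi_\delta-P_\delta)(v_{t-(i+1)\delta})\\
&=\sum_{i<l}P_{i\delta}S_\delta(v_{t-(i+1)\delta})+o(1)\,u_t .
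\end{align*}
By \eqref{markov}, the last sum equals $(P\star R(v^\delta))_t$ for a step function $v^\delta$ which converges uniformly to $v$. This proves \eqref{ric1} for dyadic $t$, and by continuity for all $t$.

Next, \eqref{flow} gives $\phi_{j\eps}(f)=\sum_{i<j}\phi_\eps(\psi_{i\eps}(f))$. For $i\eps\le\tau$ we have $\psi_{i\eps}(1)\ge1/2$, and $\phi_\eps(1/2)\ge\phi_\eps(1)/2$ by concavity. Hence $\phi_\eps(1)/\eps$ stays bounded as $\eps\to0$. By Lemma \ref{lem-B}, a subsequence of $\phi_\eps/\eps$ converges to some $F\in\cB$, uniformly on compact subsets of $C_{++}$. The sums above are then Riemann sums, and \eqref{ric2} follows.

It remains to prove uniqueness. Suppose that admissible parameters $(P',K',k',c',n',F')$ also satisfy \eqref{ric1} and \eqref{ric2}. Differentiating \eqref{ric1} at $f=1$, where $DR'$ vanishes, gives
\[
|D_\delta g-P'_\delta g|\le c\,\omega_1(\delta)\|g\|\,(P'\star1)_\delta .
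\]
Telescoping as in Proposition \ref{prop-limit} shows $P_t^\delta\to P_t'$ for dyadic $t\le\tau$, so $P'=P$. By \eqref{ric1} and \eqref{markov},
\[
(P'\star R'(f))_t=\lim_{\delta\to0}\sum_{i<t/\delta}P_{i\delta}\big(\psi_\delta(f)-P_\delta f\big)=S_t(f).
\]
By Lemma \ref{lem-cocycle}, this cocycle determines $\int R'(\xi_s,f)\,dK'_s$. Finally, $F'(f)$ is the derivative of $\phi_t(f)$ at $t=0$.
\end{proof}

The regularity theorem of \cite{KST} takes the following form.

\begin{corollary}\label{cor-regular}
For every affine semigroup and every $f\in C_{++}$, the maps $t\mapsto\phi_t(f)$ and $t\mapsto G\psi_t(f)\in C$ are continuously differentiable, and
\[
\partial_t\,G\psi_t(f)=AG\psi_t(f)+\widehat R(\psi_t(f)),\qquad
\widehat R(g)(x)=h(x)\,\E_x\bigg[\int_0^\infty\frac{R(\xi_s,g)}{h(\xi_s)}\,dK_s\bigg].
\]
\end{corollary}

\begin{proof}
The claim for $\phi$ follows from \eqref{ric2}. We have $\widehat R(g)=\lambda\int_0^\infty e^{-\lambda s}S_s(g)\,ds\in C$. The cocycle identity and Fubini's theorem give $GS_\delta(g)=\int_0^\delta P_s\widehat R(g)\,ds$. In particular, $\|Gu_\delta\|=O(\delta)$.

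Write $v_t=\psi_t(f)$. By \eqref{ric1} and \eqref{markov}, $v_{t+\delta}=P_\delta v_t+S_\delta(v_t)+o(1)u_\delta$ for real $\delta\downarrow0$. Applying the positive operator $G$ shows that $Gv_t$ has the right derivative $AGv_t+\widehat R(v_t)$, which is continuous in $t$.
\end{proof}

\section{Existence of affine processes}\label{sec-existence}

We now show that the admissibility conditions are also sufficient.

\subsection{Formulation of the existence result}

\begin{theorem}\label{thm-existence}
Let $(P,K,k,c,n,F)$ be admissible. For every $f\in C_{++}$, equation \eqref{ric1} has a unique continuous solution $t\mapsto\psi_t(f)\in C_{++}$ on $\R_+$. With $\phi$ given by \eqref{ric2}, there is a unique affine semigroup satisfying \eqref{affine}.
\end{theorem}

Together, Theorems \ref{thm-riccati} and \ref{thm-existence} describe all affine semigroups on $M$. By the Feller property, each of them is realized by a c\`adl\`ag strong Markov process, which may be killed or explode.

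\subsection{Proof of the existence result}

By (A2), we have $R(x,\cdot)\in\cK$ and $\sup_xR(x,1)<\infty$. By Lemma \ref{lem-K}, all derivatives of $R(x,\cdot)$ are bounded on $C_\rho$, uniformly in $x$.

\begin{lemma}\label{lem-local}
Equation \eqref{ric1} has at most one continuous $C_{++}$-valued solution on any interval $[0,T]$. For $f\in C_\rho$, a solution exists up to a positive time which depends only on $\rho$. If solutions exist on $[0,T]$ for all $f$, then $f\mapsto\psi_\cdot(f)\in C([0,T];C)$ is infinitely differentiable.
\end{lemma}

\begin{proof}
Let $v\in C([0,T];C_{++})$. We approximate $v$ by step functions and use (A4) and \eqref{markov} to see that $(P\star R(v))_t\in C$. This function is continuous in $t$, because $v$ is uniformly continuous and $\|(P\star1)_\delta\|\to0$. By the derivative bounds, $v\mapsto P\star R(v)$ is a smooth map on an open subset of $C([0,T];C)$.

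For the norm $\|g\|_\beta=\sup_{t\le T}e^{-\beta t}\|g_t\|$, formula \eqref{star} gives $\|P\star g\|_\beta\le\kappa(\beta)\|g\|_\beta$. Here $\kappa(\beta)\to0$ as $\beta\to\infty$, because $K$ is a clock. This implies uniqueness. It also shows that $w\mapsto w-P\star(DR(v)w)$ is invertible, so smoothness follows from the implicit function theorem.

Finally, $P_tf\in C_{2\rho}$ for $f\in C_\rho$ and small $t$. For small $T$, depending only on $\rho$, the right-hand side of \eqref{ric1} is therefore a contraction of $C([0,T];C_{4\rho})$.
\end{proof}

The derivative of $R$ is the signed kernel
\begin{equation}\label{DR}
DR(x,f)=2c(x)(1-f(x))\,\delta_x+\int\nu\,\big(e^{-\nu(f)}-e^{-\nu(1)}\big)n(x,d\nu).
\end{equation}
Its off-diagonal part need not be positive. The next lemma shows that (A3) compensates for this.

\begin{lemma}\label{lem-positive}
Let $B_t(x,dy)$, $t\le T$, be jointly measurable signed kernels with uniformly bounded total variation, such that
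\begin{equation}\label{B-cond}
B_t(x,\cdot)\ge-\int\nu\,e^{-\nu(1)}n(x,d\nu)\qquad\text{on }E\setminus\{x\}.
\end{equation}
Let $g\in C_+$, and let $\sigma\ge0$ be bounded and measurable. If $w\in C([0,T];C)$ satisfies $w_t=P_tg+(P\star(Bw+\sigma))_t$, then $w\ge0$.
\end{lemma}

\begin{proof}
Fix $t\le T$ and $x\in E$, and put $Y_s=e^{\lambda s}(w_{t-s}/h)(\xi_s)$ for $s\le t$. This process is bounded and c\`adl\`ag, and $Y_t\ge0$. Let
\[
Z_s=e^{\lambda s}\,\frac{(Bw+\sigma)_{t-s}(\xi_s)}{h(\xi_s)} .
\]
By the Markov property, $Y_s+\int_0^sZ_r\,dK_r$ is a martingale. It is square integrable, since the Markov property also gives $\E_x[K_t^2]\le2\sup_y\E_y[K_t]^2$.

The Meyer--Tanaka formula \cite[Section IV.7]{Pr} implies
\[
0=Y_t^-\ge Y_0^--\int_0^t1_{\{Y_{s-}<0\}}\,dY_s+\sum_{s\le t}1_{\{Y_{s-}<0\}}Y_s^+ .
\]
Taking expectations, we obtain
\begin{equation}\label{tanaka}
Y_0^-\le-\E_x\bigg[\int_0^t1_{\{Y_s<0\}}Z_s\,dK_s\bigg]-\E_x\bigg[\sum_{s\le t}\varphi(s,\xi_{s-},\xi_s)\bigg],
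\end{equation}
where
\[
\varphi(s,y,z)=e^{\lambda s}\,1_{\{w_{t-s}(y)<0\}}\,\frac{w^+_{t-s}(z)}{h(z)} .
\]
This function vanishes for $y=z$. If $Y_s<0$, then \eqref{B-cond} and $\sigma\ge0$ give
\[
-Z_s\le\int_E\varphi(s,\xi_s,z)\,m(\xi_s,dz)+b\,e^{\lambda s}\,\frac{\|w^-_{t-s}\|}{h(\xi_s)},
\]
where $b$ bounds the total variation of $B$. By (A3), the contribution of the first term to \eqref{tanaka} is cancelled by the sum over jumps. Hence $w_t^-\le b\,(P\star\|w^-_\cdot\|)_t$. This yields $\|w^-\|_\beta\le b\,\kappa(\beta)\|w^-\|_\beta$, and a large $\beta$ shows $w^-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
We first prove global existence. Let $v^1$ be the solution starting in $1$, defined on some interval $[0,\tau_1]$. Let $v$ be a solution starting in $f\ge\eta$, where $0<\eta\le1$. On their common interval, $w=v-\eta v^1$ satisfies the equation of Lemma \ref{lem-positive} with
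\[
g=f-\eta,\qquad B=\int_0^1DR\big(rv+(1-r)\eta v^1\big)\,dr,\qquad\sigma=R(\eta v^1)-\eta R(v^1).
\]
Condition \eqref{B-cond} follows from \eqref{DR}, and $\sigma\ge0$ by Lemma \ref{lem-K}. Hence $v\ge\eta v^1$. Since $R(v)\le R(1)$, we also have $v_t\le P_tf+(P\star R(1))_t$.

Thus $v$ stays in a fixed set $C_\rho$ up to time $\tau_1$. By Lemma \ref{lem-local} and \eqref{markov}, it extends to $[0,\tau_1]$. As $\tau_1$ does not depend on $f$, all solutions are global. Uniqueness and \eqref{markov} give $\psi_{t+s}=\psi_t\circ\psi_s$.

Next we show $\psi_t(\cdot)(x)\in\cB$. Fix $f\in C_{++}$ and $g_1,g_2,\dots\in C_+$. For a finite nonempty set $J$ of indices, put
\[
w^J_t=(-1)^{|J|+1}D^{|J|}\psi_t(f)\big[(g_i)_{i\in J}\big].
\]
We differentiate \eqref{ric1} by the formula of Fa\`a di Bruno. Then $w^J$ satisfies the equation of Lemma \ref{lem-positive} with $B_t=DR(\psi_t(f))$. The initial value is $g_i$ if $J=\{i\}$, and zero if $|J|\ge2$. The source is
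\[
\sigma_t=\sum(-1)^{j+1}D^jR(\psi_t(f))\big[w_t^{J_1},\dots,w_t^{J_j}\big],
\]
where the sum runs over all partitions of $J$ into $j\ge2$ blocks. For $j\ge2$ and $w_1,\dots,w_j\in C_+$, we have
\[
(-1)^{j+1}D^jR(x,v)[w_1,\dots,w_j]=2c(x)w_1(x)w_2(x)1_{\{j=2\}}+\int\prod_{i=1}^j\nu(w_i)\,e^{-\nu(v)}n(x,d\nu),
\]
which is nonnegative. Induction on $|J|$ and Lemma \ref{lem-positive} show $w^J\ge0$ for all $J$. By Lemma \ref{lem-B}(iii), $\psi_t(\cdot)(x)\in\cB$.

Since $\cB$ is a closed convex cone, $\nu(\psi_t(\cdot))\in\cB$ for every $\nu\in M$. So $e^{-\nu(\psi_t(\cdot))}$ is the Laplace transform of a sub-probability measure, and hence $1-e^{-\nu(\psi_t(\cdot))}\in\cB$. It follows that $F\circ\psi_t\in\cB$ and $\phi_t\in\cB$.

By Lemma \ref{lem-B}(i), formula \eqref{affine} defines measures $p_t(\mu,\cdot)$ with property (iii) of Definition \ref{def-affine}. They depend vaguely continuously on $\mu$, and therefore form kernels. The identities \eqref{flow} hold and give the Chapman--Kolmogorov equation. Property (ii) is clear.
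\end{proof}

\section{Examples}\label{sec-examples}

When $P$ is a Markov semigroup, $h$ is constant and $\xi$ is the Markov process of $P$, killed at rate $\lambda$. The factor $e^{\lambda s}$ in \eqref{star} cancels this killing. In this case we specify clocks for the process without killing.

\subsection{Finitely many types}

Let $E$ be finite, so that $M$ is an orthant. Then $A$ is a matrix with nonnegative off-diagonal entries. Every clock has the form $dK_s=\kappa(\xi_s)\,ds$, and we can absorb $\kappa$ into $R$. Equation \eqref{ric1} becomes $\partial_t\psi=A\psi+R(\psi)$, and (A3) becomes
\[
\int\nu(\{y\})\,e^{-\nu(1)}n(x,d\nu)\le A_{xy}\qquad\text{for }x\ne y.
\]
These are the admissibility conditions of \cite{DFS}, written with a different truncation function.

\subsection{Infinite dimensional processes of Cox--Ingersoll--Ross type}

Let $E=\{0\}\cup\{1/i:i\in\mathbb N\}$. The map $x\mapsto\sum_ii^{-1}x_i\delta_{1/i}$ embeds the positive cone of $\ell^2$ into $M$. The Cox--Ingersoll--Ross type processes of \cite{STY} have coordinates
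\[
dX^i_t=(m_i+b_iX^i_t)\,dt+\sqrt{a_iX^i_t}\,dW^i_t,
\]
with nonnegative $a,m\in\ell^2$ and $b\in\ell^1$. They correspond to $dK_s=ds$, $k=n=0$,
\[
c(1/i)=\frac{a_i}{2i},\qquad Af(1/i)=\Big(b_i-\frac{a_i}{i}\Big)f(1/i),\qquad F(f)=\sum_i\frac{m_i}{i}f(1/i),
\]
and $c(0)=Af(0)=0$.

The same space carries affine processes which no coordinatewise Riccati system determines. Let $P$ belong to reflecting Brownian motion on $[0,1]$, time-changed by the speed measure $\sum_i2^{-i}\delta_{1/i}$. This is a Feller process on $E$, which moves as a birth and death chain away from $0$. Its local time $K$ at $0$ has a continuous potential, and hence is a clock. The choice $c=1$, $k=n=F=0$ is admissible.

For $x=1/i$, the process must jump before $K$ can grow, so $\E_x[K_\delta]=o(\delta)$. By \eqref{ric1} and \eqref{markov},
\[
\partial_t\psi_t(f)(1/i)=(A\psi_t(f))(1/i)\qquad\text{for all }i\in\mathbb N,
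\]
where $A$ acts as the tridiagonal matrix of the chain. This system is linear. Nevertheless $\psi_t$ is nonlinear, by the uniqueness statement in Theorem \ref{thm-riccati}. All branching happens at the limit point, as in the point catalyst model of \cite{DF}. Thus additive functionals cannot be avoided, even for countably many types.

\subsection{Diffusive motion}

If $\xi$ has continuous paths up to its lifetime, then the right-hand side of (A3) vanishes. Hence (A3) holds if and only if $n(x,\cdot)$ is carried by $\{r\delta_x:r>0\}$ for $K$-almost every $x$. In other words, branching is necessarily local.

For the heat semigroup on a compact Riemannian manifold, (A4) is automatic. The affine semigroups with this linear part are therefore given precisely by an arbitrary clock $K$, an arbitrary $F\in\cB$, and
\[
R(x,f)=k(x)+c(x)\big(2f(x)-f(x)^2\big)+\int_0^\infty\big(1-e^{-rf(x)}-rf(x)e^{-r}\big)n(x,dr),
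\]
subject only to (A2).

\subsection{Nonlocal branching without moments}

Let $E=\R/\mathbb Z$ and $0<\alpha<2$. Let $P$ belong to the L\'evy process with jump measure $|z|^{-1-\alpha}dz$ on $0<|z|\le1/2$. Take $dK_s=ds$, $k=c=F=0$ and
\[
\int H(\nu)\,n(x,d\nu)=\int_{|z|\le1/2}H(z^2\delta_{x+z})\,\frac{dz}{|z|^{3+\alpha}}+\int_2^\infty H(r\delta_x)\,\frac{dr}{r(\log r)^2}.
\]
Condition (A2) holds because $\alpha<2$, and (A4) holds because $R(f)$ is continuous. Off the diagonal, $m(x,x+dz)=e^{-z^2}|z|^{-1-\alpha}dz$, so (A3) holds as well.

In the resulting process, the large jumps of $n$ have no moment of positive order, and mass is created away from the parent at an infinite rate. Both features are excluded in the standard construction of nonlocal superprocesses \cite[Chapter 2]{Li}.

\appendix

\section{L\'evy--Khintchine functionals}\label{app-LK}

Let $M_1$ be the set of probability measures on $E$, and let $\Sigma=[0,\infty]\times M_1$. This is a compact metrizable space. We write $\nu=r\pi$ with $r=\nu(1)$ and $\pi\in M_1$. Closedness and compactness refer to pointwise convergence on $C_{++}$.

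\begin{lemma}\label{lem-B}
The following statements hold.
\begin{enumerate}[(i)]
\item We have $B\in\cB$ if and only if $e^{-B}$ is the Laplace transform of $a\,Q$, where $0<a\le1$ and $Q$ is an infinitely divisible probability measure on $M$.
\item The class $\cB$ is a closed convex cone. The sets $\{B\in\cB:B(1)\le b\}$ are sequentially compact, and equi-Lipschitz on each $C_\rho$.
\item Let $B:C_{++}\to\R_+$ be smooth, with $(-1)^{j+1}D^jB(f)[g_1,\dots,g_j]\ge0$ for all $j\ge1$, $f\in C_{++}$ and $g_i\in C_+$. Then $B\in\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are classical; see \cite{Wa} and \cite[Chapter 1]{Li}. Part (i) is the L\'evy--Khintchine formula for random measures.

For (ii), the function $(1-e^{-r\pi(f)})/(1-e^{-r})$ extends continuously to $\Sigma$, and it is Lipschitz in $f\in C_\rho$, uniformly on $\Sigma$. The elements of $\cB$ are exactly its integrals with respect to finite measures on $\Sigma$, and $B(1)$ is the total mass. The claim follows from weak compactness.

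For (iii), fix a constant $a>0$. The form $b_j=(-1)^{j+1}a^jD^jB(a)/j!$ is positive and multilinear, hence a finite measure on $E^j$. For $z\in C$ with $0\le z<1$, the function $r\mapsto B(a)-B(a-raz)$ is absolutely monotone. By Bernstein's theorem,
\[
B(a)-B(a(1-z))=\sum_{j\ge1}b_j(z^{\otimes j}).
\]
Letting $z\uparrow1$ through constants gives $\sum_jb_j(E^j)\le B(a)$. With $z=e^{-f/a}$, we see that $f\mapsto B(a(1-e^{-f/a}))$ belongs to $\cB$. Now let $a\to\infty$ and use (ii).
\end{proof}

For $0<r<\infty$, put
\[
\theta(r,\pi;f)=\frac{1-e^{-r\pi(f)}-r\pi(f)e^{-r}}{1-e^{-r}-re^{-r}} .
\]
This function extends continuously to $\Sigma$ by $\theta(0,\pi;f)=2\pi(f)-\pi(f)^2$ and $\theta(\infty,\pi;f)=1$. Let $\cK$ be the set of all functionals $N=\int_\Sigma\theta\,d\Gamma$, where $\Gamma$ is a finite measure on $\Sigma$. Note that $N(1)=\Gamma(\Sigma)$.

\begin{lemma}\label{lem-K}
The following statements hold.
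\begin{enumerate}[(i)]
\item Every $N\in\cK$ is smooth and concave. It satisfies $DN(1)=0$, $N\le N(1)$, and $N(\eta f)\ge\eta N(f)$ for $0<\eta\le1$. Moreover,
\[
\|D^jN(f)\|\le c_{j,\rho}\,N(1)\qquad\text{for all }j\ge0\text{ and }f\in C_\rho .
\]
\item The set $\cK$ is a closed convex cone, and $\cK_1=\{N\in\cK:N(1)=1\}$ is compact and metrizable. On $\cK_1$, the measure $\Gamma$ can be chosen as a Borel function of $N$.
\item If $B\in\cB$, then $f\mapsto B(f)-DB(1)f$ belongs to $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check (i) for $\theta$. The denominator is comparable to $1\wedge r^2$. The numerator is concave in $f$ and vanishes at $f=0$. Its first derivative is $r(e^{-r\pi(f)}-e^{-r})\pi$, and for $j\ge2$ its $j$-th derivative has norm at most $r^je^{-r/\rho}$ on $C_\rho$. All claims follow, including the cases $r=0$ and $r=\infty$.

The map $\Gamma\mapsto N$ is continuous, and measures of bounded mass on $\Sigma$ form a compact metrizable set. A continuous surjection between compact metrizable spaces has a Borel section. This proves (ii).

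Finally,
\[
B(f)-DB(1)f=k+\int\big(1-e^{-\nu(f)}-\nu(f)e^{-\nu(1)}\big)L(d\nu),
\]
which proves (iii).
\end{proof}

\section{Additive functionals}\label{app-AF}

We use two classical theorems for a Hunt process $\xi$ with semigroup $T$; see \cite[Sections IV.2--IV.3]{BG} and \cite[Section 66]{Sh}.
\begin{enumerate}
\item[(a)] Let $w$ be a bounded excessive function with $\|T_tw-w\|\to0$ as $t\downarrow0$ and $T_tw\to0$ as $t\to\infty$. Then $w(x)=\E_x[H_\infty]$ for a unique increasing continuous additive functional $H$.
\item[(b)] (Motoo) Let $H$ and $H'$ be increasing continuous additive functionals with bounded potentials, such that $H-H'$ is increasing. Then $dH'_s=g(\xi_s)\,dH_s$ for a measurable function $0\le g\le1$.
\end{enumerate}
A property holds $K$-almost everywhere if it holds outside a measurable set $Z$ with $\int1_Z(\xi_s)\,dK_s=0$ almost surely, for every starting point.

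\begin{lemma}\label{lem-cocycle}
Let $u$ be a nonnegative cocycle for $P$.
\begin{enumerate}[(i)]
\item There is a unique clock $K$ with $u=P\star1$.
\item If $S$ is a cocycle with $|S|\le bu$, then $S=P\star g$ for a measurable function $g$ with $|g|\le b$.
\item For any clock and any bounded measurable $g$ on $E$, the function $P\star g$ determines $\int g(\xi_s)\,dK_s$. If $P\star g$ is a nonnegative cocycle, then $g\ge0$ holds $K$-almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $t\mapsto u_t$ is increasing, and it grows more slowly than $e^{(\lambda-1/2)t}$. Put $w=h^{-1}\int_0^\infty e^{-\lambda s}\,du_s$. The cocycle identity gives $T_tw=h^{-1}\int_t^\infty e^{-\lambda s}\,du_s$. So (a) applies, and
\[
\E_x[H_t]=h(x)^{-1}\int_0^te^{-\lambda s}\,du_s(x).
\]
Then $dK_s=h(\xi_s)\,dH_s$ defines a clock with $u=P\star1$.

If $P\star g$ vanishes, then $\int(g/h)(\xi_s)\,dK_s$ is a continuous martingale of finite variation, and hence zero. The same argument applies to differences of such functionals for two clocks. This proves the uniqueness claims. If $P\star g$ is a nonnegative cocycle, then $\int g(\xi_s)\,dK_s$ coincides with its clock and is therefore increasing. This completes (iii).

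For (ii), let $K^\pm$ be the clocks of the nonnegative cocycles $bu\pm S$. By uniqueness, $K^++K^-=2bK$. By (b), $dK^+=2b\,g_0(\xi)\,dK$ with $0\le g_0\le1$. Take $g=b(2g_0-1)$.
\end{proof}

\begin{lemma}\label{lem-jumps}
Let $\varphi$ be continuous with compact support in $\R_+\times\{(y,z)\in E^2:y\ne z\}$. Then
\[
\lim_{\delta\to0}\E_x\bigg[\sum_{i\ge0}\varphi(i\delta,\xi_{i\delta},\xi_{(i+1)\delta})\bigg]=\E_x\bigg[\sum_{s>0}\varphi(s,\xi_{s-},\xi_s)\bigg],
\]
and the limit is finite.
\end{lemma}

\begin{proof}
The sums converge for every c\`adl\`ag path. Choose $\eta>0$ such that $\varphi(s,y,z)=0$ whenever $d(y,z)\le2\eta$. Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which $\xi$ is at distance greater than $\eta$ from $\xi_{\sigma_j}$. Every nonzero term comes from an interval $(i\delta,(i+1)\delta]$ containing some $\sigma_j$.

Since $\xi$ is a Feller process on a compact space, there is $\delta_0>0$ with $\sup_y\mathbb P_y(\sigma_1\le\delta_0)\le1/2$. By the strong Markov property, the number of $\sigma_j$ in a bounded interval is integrable. Dominated convergence completes the proof.
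\end{proof}

\end{document}
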